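\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\pa}{\partial}
\newcommand{\lv}{\langle v\rangle}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\Mb}{\overline{M}}
\newcommand{\Et}{\widetilde{E}}
\newcommand{\Bt}{\widetilde{B}}
\newcommand{\Ft}{\widetilde{\mathcal{F}}}
\newcommand{\Qg}{Q^{\mathrm{g}}}
\newcommand{\Ql}{Q^{\mathrm{l}}}
\newcommand{\tn}[1]{|\!|\!|#1|\!|\!|}

\begin{document}

\title[Euler-Maxwell limit for the VMB system]{A short proof of the compressible Euler-Maxwell limit for the Vlasov-Maxwell-Boltzmann system}
\author{Claude}
\date{Autonomous unpublished manuscript}

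\begin{abstract}
Duan, Yang and Yu proved that solutions of the one-species Vlasov-Maxwell-Boltzmann system for hard spheres, started from a local Maxwellian, converge to a small smooth solution of the compressible Euler-Maxwell system as the Knudsen number $\eps$ tends to zero. We give a short proof of their theorem, including its bounds on the energy and the dissipation. The main observation is that a Sobolev norm of the error with a strong Gaussian weight is bounded by the past supremum of the errors in the five moments and the fields, with no loss of derivatives or of powers of $\eps$. The cubic growth in velocity produced by the local Maxwellian is then harmless, and one symmetric energy estimate closes the argument. The proof also extends the time of validity from order $\eps^{-1/4}$ to order $\eps^{-1/3}$.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
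A dilute gas of electrons moving through a uniform background of ions is described at the kinetic level by the one-species Vlasov-Maxwell-Boltzmann (VMB) system. With every physical constant except the Knudsen number $\eps>0$ set to one, it reads
\begin{equation}\label{VMB}
\left\{
\begin{aligned}
&\pa_tF+v\cdot\nabla_xF-(E+v\times B)\cdot\nabla_vF=\tfrac1\eps Q(F,F),\\
&\pa_tE-\nabla_x\times B=\textstyle\int_{\R^3}vF\,dv,\qquad \pa_tB+\nabla_x\times E=0,\\
&\nabla_x\cdot E=1-\textstyle\int_{\R^3}F\,dv,\qquad \nabla_x\cdot B=0.
\end{aligned}\right.
\end{equation}
Here $F(t,x,v)\ge0$ is the density of electrons on $\R^3_x\times\R^3_v$, and $(E,B)(t,x)$ is the electromagnetic field. Collisions are those of hard spheres, so that $Q=\Qg-\Ql$ with
\begin{align*}
\Qg(h_1,h_2)(v)&=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,h_1(v')h_2(v_*')\,d\omega\,dv_*,\\
\Ql(h_1,h_2)(v)&=\int_{\R^3}\int_{\mathbb S^2}|(v-v_*)\cdot\omega|\,h_1(v)h_2(v_*)\,d\omega\,dv_*,
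\end{align*}
where $v'=v-[(v-v_*)\cdot\omega]\omega$ and $v_*'=v_*+[(v-v_*)\cdot\omega]\omega$. The fluid model expected in the limit $\eps\to0$ is the compressible Euler-Maxwell system
\begin{equation}\label{EM}
\left\{
\begin{aligned}
&\pa_t\bar\rho+\nabla_x\cdot(\bar\rho\bar u)=0,\\
&\pa_t(\bar\rho\bar u)+\nabla_x\cdot(\bar\rho\bar u\otimes\bar u)+\nabla_x\bar\rho^{5/3}=-\bar\rho(\bar E+\bar u\times\bar B),\\
&\pa_t\bar E-\nabla_x\times\bar B=\bar\rho\bar u,\qquad \pa_t\bar B+\nabla_x\times\bar E=0,\\
&\nabla_x\cdot\bar E=1-\bar\rho,\qquad\nabla_x\cdot\bar B=0.
\end{aligned}\right.
\end{equation}

Both models have a global theory near equilibrium. We refer to Guo \cite{Guo} and Strain \cite{Strain} for the VMB system, and to Germain-Masmoudi \cite{GM} and Ionescu-Pausader \cite{IP} for the Euler-Maxwell system.

For the Boltzmann equation, Caflisch \cite{Caflisch} justified the compressible Euler limit by a Hilbert expansion. He met the difficulty common to all these problems: the transport operator applied to a local Maxwellian produces a cubic polynomial in $v$, while the collision frequency grows only linearly. Guo-Jang-Jiang \cite{GJJ} handled it by coupling an $L^2$ estimate with a weighted $L^\infty$ estimate. Their method was extended to the Vlasov-Poisson-Boltzmann system in \cite{GJ} and to the relativistic VMB system in \cite{GX}.

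The limit from \eqref{VMB} to \eqref{EM} was established by Duan-Yang-Yu \cite{DYY}. They decompose $F$ around its own local Maxwellian, as in Liu-Yang-Yu \cite{LYY}, and obtain a system of Navier-Stokes-Maxwell type coupled to a microscopic equation. They then estimate in turn the fluid part, the microscopic part, the highest space derivatives and the mixed derivatives.

The work closest in method to ours is that of Lei-Liu-Xiao-Zhao \cite{LLXZ1,LLXZ2} on the Vlasov-Maxwell-Landau and non-cutoff VMB systems. They combine estimates weighted by the local Maxwellian and by a colder global Maxwellian, a pairing that appears earlier in \cite{LYYZ}. Their results require a Hilbert expansion with several correctors and data prepared accordingly. In the energy of \cite{LLXZ2}, each derivative carries a factor $\eps$, and the norm with the global weight carries a further factor $\eps^{4/3}$.

In this paper we prove the theorem of \cite{DYY} in full. We use the same two weights, but show that the stronger norm is controlled by the weaker one \emph{with no loss in $\eps$}. As a result we need no viscosity or heat conduction, no dissipation estimate for the fluid part, and only the one corrector that already occurs in the statement of the theorem. The only estimates on the collision operator that we quote are the classical ones in Lemma \ref{lem.Grad}.

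Section \ref{sec.2} recalls the macro-micro decomposition. Section \ref{sec.3} states the results and explains the method. Section \ref{sec.4} contains the linear and bilinear estimates, and Section \ref{sec.5} the a priori estimates. The proof is completed in Section \ref{sec.6}.

\medskip
\noindent{\it Notations.}
We write $\langle\cdot,\cdot\rangle$ for the inner product of $L^2(\R^3_v)$ and $\|\cdot\|$ for the $L^2$ norm in $x$ or in $(x,v)$. Also $\lv=(1+|v|^2)^{1/2}$, $\pa^\alpha=\pa_x^\alpha$ and $\pa^\alpha_\beta=\pa_x^\alpha\pa_v^\beta$. For a Maxwellian $W$ we set
\[
\langle h_1,h_2\rangle_W=\int_{\R^3}\frac{h_1h_2}{W}\,dv,\qquad |h|_W^2=\langle h,h\rangle_W,\qquad |h|_{W,\pm}=|\lv^{\pm1/2}h|_W .
\]
The same quantities with a further integration in $x$ are denoted by $(\cdot,\cdot)_W$, $\|\cdot\|_W$ and $\|\cdot\|_{W,\pm}$.

\section{Macro-Micro decomposition}\label{sec.2}
Let $\psi=(1,v,\frac12|v|^2)$. A function $h$ is \emph{microscopic} if its moments $\langle\psi,h\rangle\in\R^5$ vanish. This condition does not involve any Maxwellian, so it is preserved by $\pa^\alpha$. The function $Q(h_1,h_2)+Q(h_2,h_1)$ is always microscopic. With $R=2/3$, the Maxwellian
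\[
M_{[\rho,u,\theta]}(v)=\frac{\rho}{(2\pi R\theta)^{3/2}}\exp\Big(-\frac{|v-u|^2}{2R\theta}\Big)
\]
has moments $U=(\rho,\rho u,\rho\theta+\frac12\rho|u|^2)$, and we also denote it by $\cM(U)$. We put $U_0=(1,0,\frac32)$ and $\mu=\cM(U_0)=(2\pi)^{-3/2}e^{-|v|^2/2}$.

For $W=\cM(U)$, define
\begin{equation}\label{LP}
L_Wh=Q(W,h)+Q(h,W),\qquad P_Wh=\cM'(U)\langle\psi,h\rangle .
\end{equation}
The function $P_Wh$ is a linear combination of the components of $\psi W$ and has the same moments as $h$. Hence $P_W$ is the orthogonal projection for $\langle\cdot,\cdot\rangle_W$ onto the span of these components, which is the null space of $L_W$. The following facts are classical; see \cite{Grad} and \cite[Chapter 7]{CIP}.

\begin{lemma}\label{lem.Grad}
Let $W=M_{[\rho,u,\theta]}$ with $|\rho-1|+|u|+|\theta-\frac32|\le\frac12$. Write $L_W=-\nu_W+K_W$, where $\nu_Wh=\Ql(h,W)$. There are absolute constants $c,C>0$ such that
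\begin{gather}
c\lv\le\nu_W\le C\lv,\qquad |K_Wh|_W\le C|h|_W,\label{nuK}\\
-\langle L_Wh,h\rangle_W\ge c|h|_{W,+}^2-C|\langle\psi,h\rangle|^2 .\label{gap}
\end{gather}
\end{lemma}

Inequality \eqref{gap} is the spectral gap $-\langle L_Wh,h\rangle_W\ge c|(I-P_W)h|^2_{W,+}$ combined with \eqref{LP}. The constants are uniform because an affine change of $v$ turns $W$ into a multiple of $\mu$.

We write $L_W^{-1}$ for the inverse of $L_W$ on microscopic functions. For $M=\cM(U)=M_{[\rho,u,\theta]}$, let $\Phi(U)$ be the family of twelve functions of $v$ determined by
\begin{equation}\label{Phi}
\Phi(U)\cdot\nabla_x(\bar u,\bar\theta)=L_M^{-1}(I-P_M)\sum_{j=1}^3(v_j-u_j)\Big(\frac{|v-u|^2\pa_{x_j}\bar\theta}{2R\theta^2}+\frac{(v-u)\cdot\pa_{x_j}\bar u}{R\theta}\Big)M
\end{equation}
for arbitrary values of $\nabla_x(\bar u,\bar\theta)$. The first factor $v_j-u_j$ may be replaced by $v_j$, since $I-P_M$ annihilates the difference.

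\section{Main results}\label{sec.3}
\subsection{Smooth solutions for Euler-Maxwell system}
Fix an integer $N\ge3$ and constants $\vartheta>1$, $C_0\ge1$. Let $(\bar\rho,\bar u,\bar E,\bar B)$ be a global solution of \eqref{EM}, and put $\bar\theta=\frac32\bar\rho^{2/3}$. We assume that, for a small $\eta_0>0$ and all $t\ge0$,
\begin{multline}\label{hyp}
\|(\bar\rho-1,\bar u,\bar\theta-\tfrac32,\bar E,\bar B)(t)\|_{H^{N+1}}\\
+(1+t)^\vartheta\|(\bar\rho-1,\bar u,\bar\theta-\tfrac32,\bar E,\bar B)(t)\|_{W^{N,\infty}}\le C_0\eta_0 .
\end{multline}
The main theorem of \cite{DYY} concerns a given solution satisfying \cite[(3.3)]{DYY}, a bound taken there from \cite{IP}. That bound implies \eqref{hyp} with $\vartheta=101/100$, and we use nothing else about the solution.

Set $\eta(t)=\eta_0(1+t)^{-\vartheta}$ and
\[
\Mb=M_{[\bar\rho,\bar u,\bar\theta]}=\cM(\bar U),\quad L=L_{\Mb},\quad P=P_{\Mb},\quad G_1=\Phi(\bar U)\cdot\nabla_x(\bar u,\bar\theta).
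\]
We solve \eqref{VMB} with the data
\begin{equation}\label{data}
(F,E,B)|_{t=0}=(\Mb,\bar E,\bar B)|_{t=0}.
\end{equation}

\subsection{Perturbation equations}
Write $(\Et,\Bt)=(E-\bar E,B-\bar B)$ and
\[
\cF=E+v\times B,\qquad \Ft=\Et+v\times\Bt,\qquad \cT=\pa_t+v\cdot\nabla_x-\cF\cdot\nabla_v .
\]
We have $R\bar\rho\bar\theta=\bar\rho^{5/3}$ and $\pa_t\bar\theta+\bar u\cdot\nabla_x\bar\theta+\frac23\bar\theta\nabla_x\cdot\bar u=0$. Together with \eqref{EM}, this says that
\[
\pa_t\Mb+v\cdot\nabla_x\Mb-(\bar E+v\times\bar B)\cdot\nabla_v\Mb
\]
is microscopic. Its first and last terms lie in the range of $P$, so it equals $(I-P)(v\cdot\nabla_x\Mb)=LG_1$. Our unknowns are
\[
r=F-\Mb,\qquad m=\langle\psi,r\rangle,\qquad g=r-Pr-\eps G_1 .
\]
Note that $g$ is microscopic and $Lg=Lr-\eps LG_1$. Subtracting the equation for $\Mb$ from \eqref{VMB}, we obtain
\begin{gather}
\eps\cT r=Lg+Q(r,r)+\eps\Ft\cdot\nabla_v\Mb,\label{eq.r}\\
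\pa_t\Et-\nabla_x\times\Bt=\langle v,r\rangle,\qquad\pa_t\Bt+\nabla_x\times\Et=0,\label{eq.EB}
\end{gather}
with $(r,\Et,\Bt)=0$ at $t=0$.

The theorem of \cite{DYY} is expressed in other variables, which enter our proof only at the last step. Let $U=\langle\psi,F\rangle=\bar U+m$ and $\cM(U)=M_{[\rho,u,\theta]}$. Define $(\widetilde\rho,\widetilde u,\widetilde\theta)=(\rho-\bar\rho,u-\bar u,\theta-\bar\theta)$ and
\begin{equation}\label{def.f}
\sqrt\mu f=F-\cM(U)-\overline G,\qquad \overline G=\eps\,\Phi(U)\cdot\nabla_x(\bar u,\bar\theta).
\end{equation}
With $\|f\|_\nu=\|\nu_\mu^{1/2}f\|$, the energy and the dissipation of \cite{DYY} are
\begin{align*}
\mathcal E_N={}&\sum_{|\alpha|\le N-1}\|\pa^\alpha(\widetilde\rho,\widetilde u,\widetilde\theta,\Et,\Bt)\|^2+\sum_{\substack{|\alpha|\le N-1\\|\alpha|+|\beta|\le N}}\|\pa^\alpha_\beta f\|^2\\
&+\eps^2\sum_{|\alpha|=N}\big\{\|\pa^\alpha(\widetilde\rho,\widetilde u,\widetilde\theta,\Et,\Bt)\|^2+\|\pa^\alpha f\|^2\big\},\\
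\mathcal D_N={}&\eps\sum_{1\le|\alpha|\le N}\|\pa^\alpha(\widetilde\rho,\widetilde u,\widetilde\theta)\|^2+\eps\sum_{|\alpha|=N}\|\pa^\alpha f\|_\nu^2+\frac1\eps\sum_{\substack{|\alpha|\le N-1\\|\alpha|+|\beta|\le N}}\|\pa^\alpha_\beta f\|_\nu^2 .
\end{align*}
The distance to the fluid solution is measured by
\[
\Delta(t)=\Big\|\frac{F-\Mb}{\sqrt\mu}\Big\|_{L^2_xL^2_v}+\Big\|\frac{F-\Mb}{\sqrt\mu}\Big\|_{L^\infty_xL^2_v}+\|(\Et,\Bt)\|_{L^2_x}+\|(\Et,\Bt)\|_{L^\infty_x}.
\]

\subsection{Main theorem}
The solutions we construct satisfy $(F-\mu)/\sqrt\mu\in C([0,T];H^N_{x,v})$. Uniqueness is understood in the larger class
\begin{equation}\label{class}
\begin{gathered}
\frac{F-\mu}{\sqrt\mu}\in C([0,T];H^N_xL^2_v),\qquad \lv^{\frac12}\frac{F-\mu}{\sqrt\mu}\in L^2(0,T;H^N_xL^2_v),\\
(E,B)\in C([0,T];H^N_x).
\end{gathered}
\end{equation}

\begin{theorem}[Duan-Yang-Yu \cite{DYY}]\label{thm.main}
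There are positive constants $\eta_*$, $\eps_0$, $C$ and $C_1>1$, depending only on $N,\vartheta,C_0$, with the following property. Suppose that \eqref{hyp} holds with $\eta_0\le\eta_*$. Let $0<\eps\le\eps_0$, $a\in[0,\frac12)$ and
\[
T_{max}=\frac1{4C_1}\,\frac1{\eta_0\eps^a+\eps^{\frac12-a}} .
\]
Then \eqref{VMB}, \eqref{data} has a unique solution on $[0,T_{max}]$. It satisfies $F\ge0$ and, for all $t\in[0,T_{max}]$,
\[
\mathcal E_N(t)+\frac12\int_0^t\mathcal D_N(s)\,ds\le\frac12\eps^{2-2a},\qquad \Delta(t)\le C\eps^{1-a}.
\]
\end{theorem}

We deduce it from the following statement, which has no parameter $a$.

\begin{theorem}\label{thm.T}
There are $c_0,C>0$, depending only on $N,\vartheta,C_0$, with the following property. Suppose that \eqref{hyp} holds with $\eta_0\le c_0$, and that $\eps,T>0$ satisfy
\begin{equation}\label{condT}
\eps(1+T)+\eta_0^2\,\eps(1+T)^3\le c_0 .
\end{equation}
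Then \eqref{VMB}, \eqref{data} has a unique solution on $[0,T]$. It satisfies $F\ge0$ and
\begin{equation}\label{concl}
\sup_{0\le t\le T}\big\{\mathcal E_N(t)+\Delta(t)^2\big\}+\int_0^T\mathcal D_N(t)\,dt\le C\eta_0^2\eps^2(1+T)^2 .
\end{equation}
\end{theorem}

\begin{remark}
For fixed $\eta_0$, the largest $T_{max}$ in Theorem \ref{thm.main} is of order $\eps^{-1/4}$. Condition \eqref{condT} allows times of order $\eps^{-1/3}$, a scale that also appears in \cite{LLXZ2}.
\end{remark}

\subsection{Key points of the proof}
The operator $L$ is symmetric for the weight $1/\Mb$, but this weight produces the term $\iint r^2\,\cT(1/\Mb)\,dv\,dx$, which is cubic in $v$. The weight $1/\mu$ avoids this term at the price of errors of order $1/\eps$ involving the fluid part. In \cite{DYY} those errors are absorbed by viscosity and heat conduction.

We keep the weight $1/\Mb$, and introduce a colder global Maxwellian whose weight dominates $\lv^p/\Mb$ for every $p$. In the corresponding Sobolev norm, $L$ is dissipative up to the moments. Schematically,
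\[
\eps\frac d{dt}\|r\|_k^2+c\|r\|_k^2\le C\|m\|_{H^k}^2+\cdots .
\]
Integrating this inequality in time, or adding it to the other energy inequality, would cost a factor $1/\eps$. We use it instead as a maximum principle, which gives $\|r(t)\|_k\le C\sup_{s\le t}\|m(s)\|_{H^k}+\cdots$. After this, powers of $v$ and the velocity derivatives coming from the Lorentz force cost nothing in the estimate weighted by $1/\Mb$. The cubic term becomes an ordinary Gronwall term with the integrable coefficient $\eta(t)$.

Bounding a strong norm by a weak one through collisional damping is also the mechanism of the $L^2$-$L^\infty$ method \cite{GJJ}, where it loses $\eps^{-3/2}$, and of the changes of weight in \cite{GMM}. Here the two norms differ only in the variable $v$, and nothing is lost.

The remaining issue is that $\pa^\alpha$ does not commute with $P$, which would cost $\eps^{-1/2}$ for each derivative. We therefore estimate $P\pa^\alpha r+\pa^\alpha g$ in place of $\pa^\alpha r$. The difference involves only $G_1$ and lower derivatives of $m$, and the equation for $m$ contains no factor $1/\eps$. This change of unknown is in the spirit of the normal forms for hyperbolic relaxation systems \cite{KY}. The subtraction of the corrector follows \cite{LYYZ,DYY}.

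\section{Preliminaries}\label{sec.4}
We use a parameter $\kappa\in(0,\frac1{10}]$, chosen small in terms of $N$. The numbers $\eta_0$ and $\eps$ are then taken small in terms of $\kappa$, $N$, $\vartheta$ and $C_0$. In this section $c$ and $C$ depend only on $N$, while $C_\kappa$ may also depend on $\kappa$ and $C_0$. Throughout, $k\in\{N-1,N\}$.

\subsection{Norms and a priori assumption}
Let $\mu_\kappa=M_{[1,0,\frac32-2\kappa]}$. Let $\cO$ be a ball centered at $U_0$ on which $|\rho-1|+|u|+|\theta-\frac32|\le\kappa$. For small $\eta_0$, the function $\bar U$ takes values in $\cO$. Since $\theta\ge\frac32-\kappa$ on $\cO$,
\begin{equation}\label{cold}
\frac{\lv^p}{\cM(U)}\le\frac{C_{\kappa,p}}{\mu_\kappa}\qquad\text{for all }U\in\cO,\ p\ge0 .
\end{equation}
We abbreviate $|\cdot|_{\mu_\kappa,\pm}$, $\|\cdot\|_{\mu_\kappa}$ and $\|\cdot\|_{\mu_\kappa,\pm}$ to $|\cdot|_\pm$, $\|\cdot\|_0$ and $\|\cdot\|_{0,\pm}$. For $\gamma=(\alpha,\beta)$, put $D^\gamma=\pa_x^\alpha(\kappa\pa_v)^\beta$ and
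\begin{gather*}
I_k=\{(\alpha,\beta):|\alpha|\le k,\ |\alpha|+|\beta|\le N\},\\
\|h\|_k^2=\sum_{\gamma\in I_k}\|D^\gamma h\|_0^2,\qquad\|h\|_{k,\pm}^2=\sum_{\gamma\in I_k}\|D^\gamma h\|_{0,\pm}^2 .
\end{gather*}
Thus $\|h\|_{N-1}$ omits only the pure space derivatives of order $N$. We work with solutions on an interval $[0,T']\subset[0,T]$ such that
\begin{equation}\label{strong}
(F-\mu,E,B)\text{ is continuous for }\|\cdot\|_N\times\|\cdot\|_{H^N},\qquad\|F-\mu\|_{N,+}\in L^2(0,T').
\end{equation}
For such a solution, define
\[
X_k(t)=\eps\eta_0+\sup_{0\le s\le t}\big\{\|r(s)\|_k+\|(\Et,\Bt)(s)\|_{H^k}\big\}.
\]
The a priori assumption is
\begin{equation}\label{apriori}
X_N(T')\le\eta_0,\qquad X_{N-1}(T')^2\le\frac\eps{1+T}.
\end{equation}

All products are estimated by the Sobolev inequality in $\R^3_x$: for Hilbert-valued functions and nonnegative integers $s_1,s_2$,
\begin{equation}\label{prod}
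\big\||a_1|\,|a_2|\big\|_{L^2_x}\le C\|a_1\|_{H^{s_1}_x}\|a_2\|_{H^{s_2}_x}\qquad\text{if }s_1+s_2\ge2 .
\end{equation}

\subsection{Estimates on collision terms}
\begin{lemma}\label{lem.Q}
Let $Q^\sharp$ be $\Qg$ or $\Ql$. For $W$ as in Lemma \ref{lem.Grad},
\begin{equation}\label{Q0}
|Q^\sharp(h_1,h_2)|_{W,-}\le C\big(|h_1|_{W,+}|h_2|_W+|h_1|_W|h_2|_{W,+}\big).
\end{equation}
Moreover,
\begin{gather}
\|Q^\sharp(h_1,h_2)\|_{k,-}\le C\big(\|h_1\|_{k,+}\|h_2\|_k+\|h_1\|_k\|h_2\|_{k,+}\big),\label{Qk}\\
\|\pa^\alpha Q(h,h)\|_{\Mb,-}\le C_\kappa\|h\|_{N-1}\|h\|_k\qquad\text{for }|\alpha|\le k.\label{Qtame}
\end{gather}
Finally, for $W\in\{\mu,\Mb\}$ and $\gamma\in I_k$,
\begin{equation}\label{freeze}
\|D^\gamma Q^\sharp(W,h)-Q^\sharp(\mu_\kappa,D^\gamma h)\|_{0,-}\le C\kappa\|h\|_{k,+},
\end{equation}
and the same holds with the two arguments of $Q^\sharp$ exchanged.
\end{lemma}

\begin{proof}
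The Cauchy-Schwarz inequality and $W(v)W(v_*)=W(v')W(v_*')$ give
\[
\frac{|\Qg(h_1,h_2)(v)|^2}{W(v)}\le C\lv^2\int_{\R^3}\int_{\mathbb S^2}\frac{h_1(v')^2}{W(v')}\frac{h_2(v_*')^2}{W(v_*')}\,d\omega\,dv_* .
\]
Divide by $\lv$, use $\lv\le\langle v'\rangle+\langle v_*'\rangle$, and integrate in $v$. For fixed $\omega$ the map $(v,v_*)\mapsto(v',v_*')$ preserves measure, so \eqref{Q0} follows for $\Qg$. For $\Ql$, drop the primes.

The operator $Q^\sharp$ commutes with translations in $v$. Hence $D^\gamma Q^\sharp(h_1,h_2)$ is given by the Leibniz formula, with terms $Q^\sharp(D^{\gamma_1}h_1,D^{\gamma_2}h_2)$, $\gamma_1+\gamma_2=\gamma$. The index $\gamma_i=(\alpha_i,\beta_i)$ stays in $I_k$ after $s_i=\min\{k-|\alpha_i|,N-|\gamma_i|\}$ further space derivatives. If $s_1=0$, then $\alpha_2=0$ and $|\beta_2|\le1$, so $s_2\ge N-1\ge2$. By symmetry, $s_1+s_2\ge2$ in all cases. Now \eqref{Qk} follows from \eqref{Q0} and \eqref{prod}.

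For \eqref{Qtame}, use \eqref{Q0} with $W=\Mb$ and remove the factor $\lv$ by \eqref{cold}. If $\alpha_1+\alpha_2=\alpha$ and $|\alpha_1|\le|\alpha_2|$, apply \eqref{prod} with $s_1=N-1-|\alpha_1|$ and $s_2=k-|\alpha_2|$.

Estimate \eqref{freeze} follows from the Leibniz formula, \eqref{Q0} and
\[
\sup_x\Big\{|W-\mu_\kappa|_++\sum_{0<|\gamma|\le N}|D^\gamma W|_+\Big\}\le C\kappa .
\]
The last bound holds when $C_0\eta_0\le\kappa$, because each velocity derivative in $D^\gamma$ carries a factor $\kappa$ and the space derivatives are controlled by \eqref{hyp}.
\end{proof}

\subsection{Estimates on the correction term}
\begin{lemma}\label{lem.Phi}
All derivatives in $(U,v)$ of $\cM(U)$ and $\Phi(U)$ are bounded in $|\cdot|_+$, uniformly for $U\in\cO$.
\end{lemma}

\begin{proof}
For $\cM$ this is explicit, since $\theta\le\frac32+\kappa<2(\frac32-2\kappa)$ on $\cO$. Let $H_\pm$ be the space of microscopic functions with $|h|_\pm<\infty$. The microscopic functions are those orthogonal to $\psi\mu_\kappa$ for $\langle\cdot,\cdot\rangle_{\mu_\kappa}$, so this pairing identifies $H_-$ with the dual of $H_+$.

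For $M=\cM(U)$ with $U\in\cO$, we have $|M-\mu_\kappa|_+\le C\kappa$. By \eqref{Q0} and \eqref{gap}, the operator $L_M:H_+\to H_-$ is bounded and
\[
-\langle L_Mh,h\rangle_{\mu_\kappa}\ge(c-C\kappa)|h|_+^2\qquad\text{for }h\in H_+ .
\]
By the Lax-Milgram theorem it has a uniformly bounded inverse, which agrees with $L_M^{-1}$ by \eqref{cold}. Since $L_M$ is linear in $M$, this inverse is smooth in $U$ with bounded derivatives. Hence so is $\Phi(U)$, as a map into $H_+$. Finally, in the variables $(\rho,u,\theta)$, the function $\Phi$ depends on $v$ and $u$ only through $v-u$. Thus $\nabla_v\Phi=-\nabla_u\Phi$, which bounds the velocity derivatives.
\end{proof}

By \eqref{hyp} and the fluid equations, $\pa_t\bar U$ is $O(\eta(t))$ in $W^{N-1,\infty}$ and $O(\eta_0)$ in $H^N$. Let $\Psi$ be $\cM$, $\cM'$ or one of their velocity derivatives of order at most $N+1$. Let $\pa$ be a derivative in $(t,x)$ of order $j\ge0$, containing $\pa_t$ at most once. Lemma \ref{lem.Phi}, the chain rule and the usual Sobolev estimates for products and compositions give
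\begin{equation}\label{back}
\begin{aligned}
\sup_x|\pa\{\Psi(\bar U)-\Psi(U_0)\}|_+&\le C_\kappa\eta(t)&&\text{if }j\le N,\\
\|\pa\{\Psi(\bar U)-\Psi(U_0)\}\|_{0,+}&\le C_\kappa\eta_0&&\text{if }j\le N+1,
\end{aligned}
\end{equation}
and
\begin{equation}\label{G1}
\|G_1\|_{N,+}+\|\nabla_{t,x,v}G_1\|_{N-1,+}\le C_\kappa\eta_0 .
\end{equation}

\subsection{Estimates on the linear equation}
In this subsection $(E,B)$ is any field with $\sup_t\|(E,B)\|_{H^N}\le1$. Suppose that $\|Z\|_{0,+}$ and $\|\cT Z\|_{0,-}$ are square integrable in time. Then $Z$ is continuous in time for $\|\cdot\|_0$, and for $W\in\{\mu_\kappa,\Mb\}$,
\begin{equation}\label{energy}
\frac d{dt}\|Z\|_W^2=2(\cT Z,Z)_W+\iint Z^2\,\cT\Big(\frac1W\Big)\,dv\,dx .
\end{equation}
This is the standard energy identity. The vector field $\cT$ is divergence free and locally Lipschitz in $(x,v)$, so $\cT(Z^2)=2Z\,\cT Z$ by Friedrichs' lemma. One then integrates against $W^{-1}\chi(x/n)\chi(v/n)$, where $\chi$ is a cutoff, and uses $|\cT\{\chi(x/n)\chi(v/n)\}|\le C\lv/n$.

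Next, for $\gamma\in I_k$ we have
\begin{equation}\label{comm}
|\cT(1/\mu_\kappa)|\le C\lv/\mu_\kappa,\qquad\|[D^\gamma,\cT]Z\|_{0,-}\le C_\kappa\big(\|Z\|_{k,+}+\|Z\|_N\big).
\end{equation}
Indeed, the commutator with $v\cdot\nabla_x$ consists of derivatives of $Z$ of order $|\gamma|\le N$. The other terms are $D^{\gamma_1}\cF\cdot\nabla_vD^{\gamma_2}Z$ with $\gamma_1\ne0$, where $|D^{\gamma_1}\cF|\le C\lv|\pa^{\alpha_1}(E,B)|$. They are bounded by \eqref{prod} with $s_1=N-|\alpha_1|$ and $s_2=\min\{k-|\alpha_2|,N-1-|\gamma_2|\}$, whose sum is at least $N-1$.

The next lemma is our only estimate on velocity derivatives of the perturbation.

\begin{lemma}\label{lem.damp}
Let $\eps\cT Z=LZ+S$, where $\|Z\|_{k,+}$, $\|Z\|_N$ and $\|S\|_{k,-}$ are square integrable in time. Then
\begin{equation}\label{damp}
\eps\frac d{dt}\|Z\|_k^2+c\|Z\|_{k,+}^2\le C_\kappa\big\{\|\langle\psi,Z\rangle\|_{H^k}^2+\|S\|_{k,-}^2+\eps^2\|Z\|_N^2\big\}.
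\end{equation}
\end{lemma}

\begin{proof}
Let $\gamma=(\alpha,\beta)\in I_k$. By \eqref{freeze} and \eqref{comm},
\[
\|\eps\cT D^\gamma Z-L_{\mu_\kappa}D^\gamma Z\|_{0,-}\le(C\kappa+C_\kappa\eps)\|Z\|_{k,+}+C_\kappa\eps\|Z\|_N+\|S\|_{k,-}.
\]
The components of $\pa_v^\beta\psi$ are linear combinations of those of $\psi$. Integration by parts in $v$ therefore gives $|\langle\psi,D^\gamma Z\rangle|\le C|\pa^\alpha\langle\psi,Z\rangle|$. Apply \eqref{energy} and \eqref{gap} to $D^\gamma Z$ with $W=\mu_\kappa$, and sum over $\gamma$. We find
\begin{multline*}
\eps\frac d{dt}\|Z\|_k^2+(2c-C\kappa-C_\kappa\eps)\|Z\|_{k,+}^2\\
\le C\|\langle\psi,Z\rangle\|_{H^k}^2+C_\kappa\big(\eps\|Z\|_N+\|S\|_{k,-}\big)\|Z\|_{k,+}.
\end{multline*}
Choose $\kappa$ and then $\eps$ small, and use Young's inequality.
\end{proof}

\section{A priori estimates}\label{sec.5}
We now fix $\kappa$ small enough for Section \ref{sec.4} and for Lemma \ref{lem.local} below. Constants may from now on depend on $\kappa,N,\vartheta,C_0$, but not on $\eps,\eta_0,T,T'$.

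In this section we assume the hypotheses of Theorem \ref{thm.T} with $c_0$ small, and consider a solution satisfying \eqref{strong} and \eqref{apriori}. In particular $\|(E,B)\|_{H^N}\le C\eta_0\le1$. Since $\eps(1+T)\le1$, assumption \eqref{apriori} gives
\begin{equation}\label{lambda}
\eta(t)+X_{N-1}+\frac{X_{N-1}^2}\eps\le\lambda(t):=\eta(t)+\frac2{1+T},\qquad\int_0^T\lambda(t)\,dt\le C.
\end{equation}
The collision terms have no moments, so \eqref{eq.r} yields
\[
\pa_tm=-\big\langle\psi,\ v\cdot\nabla_xr-\cF\cdot\nabla_vr-\Ft\cdot\nabla_v\Mb\big\rangle .
\]
After an integration by parts in $v$, we obtain
\begin{equation}\label{mt}
\|m\|_{H^k}+\|\pa_tm\|_{H^{k-1}}\le CX_k .
\end{equation}

\subsection{Control of the weighted norm by the moments}
\begin{lemma}\label{lem.slave}
For $t\le T'$,
\begin{equation}\label{slave}
X_k(t)\le C\eps\eta_0+C\sup_{0\le s\le t}\|(m,\Et,\Bt)(s)\|_{H^k}.
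\end{equation}
\end{lemma}

\begin{proof}
By \eqref{eq.r}, Lemma \ref{lem.damp} applies to $Z=r$ with
\[
S=Q(r,r)-\eps LG_1+\eps\Ft\cdot\nabla_v\Mb .
\]
From \eqref{Qk}, \eqref{back}, \eqref{G1} and $\|r\|_N\le\eta_0$,
\[
\|S\|_{k,-}\le C\eta_0\|r\|_{k,+}+C\eps\eta_0+C\eps\|(\Et,\Bt)\|_{H^k}.
\]
The first term is absorbed by the left side of \eqref{damp}. Hence
\[
\eps\frac d{dt}\|r\|_k^2+c\|r\|_k^2\le C\|(m,\Et,\Bt)\|_{H^k}^2+C\eps^2\eta_0^2 .
\]
Since $r(0)=0$ and $\int_0^t\eps^{-1}e^{-c(t-s)/\eps}\,ds\le1/c$, this proves \eqref{slave}.
\end{proof}

\subsection{Space derivative estimates}
\begin{lemma}\label{lem.X}
We have
\begin{equation}\label{X}
X_{N-1}(T')^2\le C\eta_0^2\eps^2(1+T)^2,\qquad X_N(T')^2\le C\eta_0^2\eps(1+T).
\end{equation}
\end{lemma}

\begin{proof}
Put $\sigma_{N-1}=\eta_0^2\eps^2(1+T)$ and $\sigma_N=\eta_0^2\eps$, so that $\eta_0^2\eps^2\le\sigma_{N-1}\le\sigma_N$. We must show that $X_k^2\le C(1+T)\sigma_k$.

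\medskip
\noindent{\it Step 1. The modified derivatives.}
Let $|\alpha|\le k$. Set $\chi_\alpha=1$ if $|\alpha|=N$, and $\chi_\alpha=0$ otherwise. Define
\begin{equation}\label{ralpha}
r_\alpha=P\pa^\alpha r+\pa^\alpha g+\eps\chi_\alpha\pa^\alpha G_1 .
\end{equation}
Since $Pr=\cM'(\bar U)m$, we have $r_\alpha=\pa^\alpha r-q_\alpha$ with
\begin{equation}\label{qalpha}
q_\alpha=\sum_{0<\alpha_1\le\alpha}\binom\alpha{\alpha_1}\pa^{\alpha_1}\{\cM'(\bar U)\}\,\pa^{\alpha-\alpha_1}m+\eps(1-\chi_\alpha)\pa^\alpha G_1 .
\end{equation}
Thus the corrector is not subtracted at order $N$, where \eqref{hyp} does not allow us to differentiate it once more. From these two formulas,
\begin{equation}\label{ralpha2}
\langle\psi,r_\alpha\rangle=\pa^\alpha m,\qquad\|r_\alpha\|_0\le CX_k .
\end{equation}
Consequently the energy
\[
\mathcal A_k=\sum_{|\alpha|\le k}\big\{\|r_\alpha\|_{\Mb}^2+\|\pa^\alpha(\Et,\Bt)\|^2\big\}
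\]
controls $\|(m,\Et,\Bt)\|_{H^k}^2$, and Lemma \ref{lem.slave} gives
\begin{equation}\label{XA}
X_k(t)^2\le C\sigma_k+C\sup_{0\le s\le t}\mathcal A_k(s).
\end{equation}
Also $\mathcal A_k(0)\le C\eps^2\eta_0^2\le C\sigma_k$ by \eqref{G1}.

We differentiate \eqref{eq.r} and use $\Ft\cdot\nabla_v\mu=-\Et\cdot v\mu$. This gives
\begin{equation}\label{eq.ralpha}
\cT r_\alpha=\frac1\eps\pa^\alpha\{Lg+Q(r,r)\}-\pa^\alpha\Et\cdot v\Mb+\mathcal R_\alpha,
\end{equation}
where
\[
\mathcal R_\alpha=[\pa^\alpha,\cF\cdot\nabla_v]r+\pa^\alpha\{\Ft\cdot\nabla_v(\Mb-\mu)\}+\pa^\alpha\Et\cdot v(\Mb-\mu)-\cT q_\alpha .
\]
We apply \eqref{energy} to $r_\alpha$ with $W=\Mb$ and estimate the resulting terms.

\medskip
\noindent{\it Step 2. The cubic term and the remainder.}
By \eqref{hyp} and $H^2\subset L^\infty$,
\[
|\cT(1/\Mb)|\le C\big(\eta(t)+X_{N-1}\big)\lv^3/\Mb\le C\lambda/\mu_\kappa,
\]
where the second inequality uses \eqref{cold} and \eqref{lambda}. By \eqref{ralpha2}, therefore,
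\begin{equation}\label{cubic}
\iint r_\alpha^2\,|\cT(1/\Mb)|\,dv\,dx\le C\lambda X_k^2 .
\end{equation}

We claim that
\begin{equation}\label{Ralpha}
\|\mathcal R_\alpha\|_{\Mb}\le C\lambda X_k+C\eps\eta_0+C\chi_\alpha\eta_0X_{N-1}.
\end{equation}
By \eqref{cold}, powers of $v$ can be ignored in checking this. The commutator consists of terms $\pa^{\alpha_1}\cF\cdot\nabla_v\pa^{\alpha_2}r$ with $|\alpha_2|\le N-1$. The part of $\cF$ containing $(\bar E,\bar B)$ contributes at most $C\eta(t)X_{N-1}$. The part $\Ft$ contributes at most $CX_kX_{N-1}$, by \eqref{prod} with $s_1=k-|\alpha_1|$ and $s_2=N-1-|\alpha_2|$. The two terms containing $\Mb-\mu$ are bounded by $C\eta(t)X_k$, by \eqref{back}.

It remains to bound $\cT q_\alpha$, for which it suffices to bound $\nabla_{t,x,v}q_\alpha$. The last term of \eqref{qalpha} contributes at most $C\eps\eta_0$, by \eqref{G1}. In the sum, $m$ carries at most $k-1$ derivatives. So \eqref{back} and \eqref{mt} give the bound $C\eta(t)X_k$, except when $N+1$ derivatives in $(t,x)$ fall on $\cM'(\bar U)$. That case requires $\alpha_1=\alpha$ and $|\alpha|=N$, and it contributes at most $C\eta_0\|m\|_{L^\infty}\le C\eta_0X_{N-1}$. This proves \eqref{Ralpha}.

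By Young's inequality and \eqref{lambda},
\[
\eps\eta_0X_k\le\sigma_{N-1}+\lambda X_k^2,\qquad\eta_0X_{N-1}X_N\le\sigma_N+\lambda X_N^2 .
\]
Hence
\begin{equation}\label{rem}
|(\mathcal R_\alpha,r_\alpha)_{\Mb}|\le C\lambda X_k^2+C\sigma_k .
\end{equation}

\medskip
\noindent{\it Step 3. The electromagnetic field.}
By \eqref{ralpha2} and \eqref{eq.EB},
\begin{equation}\label{field}
(\pa^\alpha\Et\cdot v\Mb,r_\alpha)_{\Mb}=\int_{\R^3}\pa^\alpha\Et\cdot\pa^\alpha\langle v,r\rangle\,dx=\frac12\frac d{dt}\|\pa^\alpha(\Et,\Bt)\|^2 .
\end{equation}

\medskip
\noindent{\it Step 4. The collision terms.}
Let $Y^2=\sum_{|\alpha|\le k}\|\pa^\alpha g\|_{\Mb,+}^2$. By \eqref{Q0}, \eqref{back} and \eqref{Qtame},
\[
\|\pa^\alpha\{Lg+Q(r,r)\}-L\pa^\alpha g\|_{\Mb,-}\le C\eta_0Y+CX_{N-1}X_k .
\]
The function $\pa^\alpha\{Lg+Q(r,r)\}$ is microscopic, so it is orthogonal to the term $P\pa^\alpha r$ in \eqref{ralpha}. The function $\pa^\alpha g$ is also microscopic, so \eqref{gap} applies to it with no moment term. Let $\chi=1$ if $k=N$, and $\chi=0$ otherwise. Using \eqref{G1} for the last term of \eqref{ralpha}, we get
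\begin{align*}
\sum_{|\alpha|\le k}\big(\pa^\alpha\{Lg+Q(r,r)\},r_\alpha\big)_{\Mb}
&\le-cY^2+C(\eta_0Y+X_{N-1}X_k)Y\\
&\qquad+C\chi\eps\eta_0(Y+X_{N-1}X_k)\\
&\le CX_{N-1}^2X_k^2+C\chi\eps^2\eta_0^2 .
\end{align*}
By \eqref{lambda}, the last line is at most $C\eps(\lambda X_k^2+\sigma_k)$.

\medskip
\noindent{\it Step 5. Conclusion.}
We insert \eqref{eq.ralpha} into \eqref{energy} and use \eqref{cubic}, \eqref{rem}, \eqref{field} and Step 4. This yields
\[
\frac d{dt}\mathcal A_k\le C\lambda X_k^2+C\sigma_k .
\]
Together with \eqref{XA}, it gives
\[
X_k(t)^2\le C(1+T)\sigma_k+C\int_0^t\lambda(s)X_k(s)^2\,ds .
\]
Gronwall's inequality and \eqref{lambda} complete the proof.
\end{proof}

\subsection{Dissipation of the microscopic part}
Lemma \ref{lem.X} already suffices for existence and convergence. The bound on $\mathcal D_N$ needs one more application of Lemma \ref{lem.damp}. From here on, $X_k$ stands for $X_k(T')$. By \eqref{apriori} and \eqref{X},
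\begin{equation}\label{sizes}
X_{N-1}^2+\frac T\eps X_{N-1}^4+\eps(1+T)X_N^2\le C\eta_0^2\eps^2(1+T)^2 .
\end{equation}

\begin{lemma}\label{lem.g}
We have $\|g\|_k\le CX_k$ on $[0,T']$, and
\begin{equation}\label{gdiss}
\frac1\eps\int_0^{T'}\|g\|_{N-1,+}^2\,dt\le C\eta_0^2\eps^2(1+T)^2 .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{back}, \eqref{G1} and \eqref{mt}, the function $r-g=\cM'(\bar U)m+\eps G_1$ satisfies
\[
\|r-g\|_{k,+}\le CX_k,\qquad\|\cT(r-g)\|_{N-1,-}\le C\|\nabla_{t,x,v}(r-g)\|_{N-1,+}\le CX_N .
\]
This proves the first assertion. By \eqref{eq.r}, we have $\eps\cT g=Lg+S$ with
\[
S=Q(r,r)+\eps\Ft\cdot\nabla_v\Mb-\eps\cT(r-g).
\]
By \eqref{Qk} and the preceding bounds,
\[
\|S\|_{N-1,-}\le C\eta_0\|g\|_{N-1,+}+CX_{N-1}^2+C\eps X_N .
\]
Since $g$ has no moments, Lemma \ref{lem.damp} with $k=N-1$ gives
\[
\eps\frac d{dt}\|g\|_{N-1}^2+c\|g\|_{N-1,+}^2\le CX_{N-1}^4+C\eps^2X_N^2 .
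\]
Divide by $\eps$, integrate in time, and use $g(0)=-\eps G_1(0)$ and \eqref{sizes}.
\end{proof}

\section{Proof of the main theorem}\label{sec.6}
We need a local existence result in the norm $\|\cdot\|_N$. It follows from the usual positivity-preserving iteration, cf.\ \cite{Guo}. Since our weight differs from the one used there, we include the proof at the end of this section.

\begin{lemma}\label{lem.local}
Let $\kappa$ be small in terms of $N$, and $\eps$ small in terms of $\kappa$. Let $(F_0,E_0,B_0)$ satisfy $F_0\ge0$, the two divergence constraints in \eqref{VMB}, and
\begin{equation}\label{smalldata}
\|F_0-\mu\|_N+\|(E_0,B_0)\|_{H^N}\le\kappa^2 .
\end{equation}
Then \eqref{VMB} has a solution with these data on $[0,\kappa^2\eps]$, which satisfies \eqref{strong} and $F\ge0$. Every solution in the class \eqref{class} with the same data coincides with it for a positive time.
\end{lemma}

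\begin{proof}[Proof of Theorem \ref{thm.T}]
The functions $X_k$ are continuous and $X_k(0)=\eps\eta_0$, so \eqref{apriori} holds strictly at the initial time. As long as \eqref{apriori} holds, Lemma \ref{lem.X} and \eqref{condT} give
\[
X_N^2\le Cc_0\eta_0^2,\qquad X_{N-1}^2\le Cc_0\frac\eps{1+T}.
\]
For small $c_0$ this is strictly stronger than \eqref{apriori}. Moreover,
\[
\|F-\mu\|_N+\|(E,B)\|_{H^N}\le C\eta_0\le\kappa^2,
\]
so Lemma \ref{lem.local} can be applied again from any such time. By continuity, the solution exists on $[0,T]$, is nonnegative, is unique in the class \eqref{class}, and satisfies \eqref{apriori} with $T'=T$.

It remains to pass to the variables in \eqref{concl}. Since $\|m\|_{L^\infty}\le C\eta_0$, the points $\bar U+sm$, $0\le s\le1$, lie in $\cO$. By \eqref{def.f} and Taylor's formula,
\begin{multline*}
g-\sqrt\mu f=\int_0^1(1-s)\cM''(\bar U+sm)(m,m)\,ds\\
+\eps\int_0^1\{\Phi'(\bar U+sm)m\}\cdot\nabla_x(\bar u,\bar\theta)\,ds .
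\end{multline*}
The space $H^k$ is an algebra, $\|\bar U+sm-U_0\|_{H^N}\le C\eta_0$, and $\eps\eta_0\le X_k$. Lemma \ref{lem.Phi} therefore gives
\[
\|g-\sqrt\mu f\|_k\le CX_k^2,\qquad\|(\widetilde\rho,\widetilde u,\widetilde\theta)\|_{H^k}\le CX_k .
\]
In particular $\|\sqrt\mu f\|_k\le CX_k$. By \eqref{cold}, $\|\pa^\alpha_\beta(h/\sqrt\mu)\|_\nu\le C\|h\|_k$ for every $h$ and every $(\alpha,\beta)\in I_k$. Using also $H^{N-1}_x\subset L^\infty_x$, we conclude that
\begin{gather*}
\mathcal E_N+\Delta^2\le C\big(X_{N-1}^2+\eps^2X_N^2\big),\\
\mathcal D_N\le C\Big(\eps X_N^2+\frac1\eps X_{N-1}^4+\frac1\eps\|g\|_{N-1}^2\Big).
\end{gather*}
Now \eqref{concl} follows from \eqref{sizes} and \eqref{gdiss}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}]
Let $T=T_{max}$ and $b=\eta_0+\frac1{4C_1}$. For $\eps\le1$, the definition of $T_{max}$ gives
\[
\eta_0(1+T)\le b\eps^{-a},\qquad1+T\le2\eps^{a-\frac12}.
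\]
Hence
\[
\eps(1+T)+\eta_0^2\eps(1+T)^3\le2\eps^{\frac12+a}+2b^2\eps^{\frac12-a}\le2\eps_0^{1/2}+2b^2 .
\]
So \eqref{condT} holds if $\eps_0$, $\eta_*$ and $1/C_1$ are small. The right side of \eqref{concl} is then at most $Cb^2\eps^{2-2a}$. Decreasing $\eta_*$ and $1/C_1$ so that $Cb^2\le\frac12$, we obtain the theorem.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem.local}]
Constants follow the convention of Section \ref{sec.4}. Let $\tau=\kappa^2\eps$. For $w=(h,E,B)$ and $j\in\{0,N\}$, set
\[
\tn w_j^2=\operatorname*{ess\,sup}_{[0,\tau]}\big\{\|h\|_j^2+\|(E,B)\|_{H^j}^2\big\}+\frac1\eps\int_0^\tau\|h\|_{j,+}^2\,dt .
\]
Let $\mathcal B$ be the set of $w$ with $F=\mu+h\ge0$ and $\tn w_N\le\kappa$. It is complete for $\tn\cdot_0$, by weak lower semicontinuity. Given $w\in\mathcal B$, define $\hat w=(\hat h,\hat E,\hat B)$ with the prescribed data as follows. The field $(\hat E,\hat B)$ solves the two Maxwell evolution equations with current $\langle v,h\rangle$, and $\hat F=\mu+\hat h$ solves
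\[
\eps\cT\hat F+\Ql(\hat F,F)=\Qg(F,F).
\]
This linear equation is solved along characteristics, which shows that $\hat F\ge0$. In terms of $\hat h$ it reads
\[
\eps\cT\hat h+\nu_\mu\hat h=K_\mu h+\Qg(h,h)-\Ql(\hat h,h)-\eps E\cdot v\mu .
\]
Apply $D^\gamma$ for $\gamma\in I_N$, and replace $\nu_\mu,K_\mu$ by $\nu_{\mu_\kappa},K_{\mu_\kappa}$ by means of \eqref{freeze}. Then \eqref{nuK}, \eqref{energy} and \eqref{comm} give
\begin{multline*}
\eps\frac d{dt}\|\hat h\|_N^2+c\|\hat h\|_{N,+}^2\le C\big\{\|h\|_N^2+\|E\|_{H^N}^2+\kappa^2\|h\|_{N,+}^2\\
+\|\Qg(h,h)\|_{N,-}^2+\|\Ql(\hat h,h)\|_{N,-}^2\big\}.
\end{multline*}
As usual, this is justified by first taking the data, the source, $h$ and $(E,B)$ smooth and compactly supported. We integrate in time, and use \eqref{Qk}, $\tau/\eps=\kappa^2$ and the energy estimate for Maxwell's equations. The result is $\tn{\hat w}_N\le C\kappa^2+C\kappa\tn{\hat w}_N$. Thus $\hat w\in\mathcal B$ for small $\kappa$. Also $\hat w$ is continuous in time as in \eqref{strong}, by the statement preceding \eqref{energy}.

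For $w_1,w_2\in\mathcal B$, let $\delta$ denote the difference of the corresponding quantities, and let $\cT_1$ be the transport operator of $w_1$. Then
\begin{align*}
\eps\cT_1\delta\hat h+\nu_\mu\delta\hat h={}&K_\mu\delta h+\Qg(\delta h,h_1)+\Qg(h_2,\delta h)\\
&-\Ql(\delta\hat h,h_1)-\Ql(\hat h_2,\delta h)+\eps\,\delta\cF\cdot\nabla_v\hat F_2 .
\end{align*}
We repeat the estimate without derivatives, using \eqref{Q0} and $H^2_x\subset L^\infty_x$. Since $N\ge3$, the last term is at most $C_\kappa\eps\|(\delta E,\delta B)\|(1+\|\hat h_2\|_{N,+})$ in the norm $\|\cdot\|_{0,-}$. We obtain $\tn{\delta\hat w}_0\le(C\kappa+C_\kappa\eps)\tn{\delta w}_0$. So $w\mapsto\hat w$ is a contraction. Its fixed point solves \eqref{VMB}, because the divergence constraints are propagated by conservation of mass.

Finally, let $F_2=\mu+h_2$ be this solution and $F_1=\mu+h_1$ another one in the class \eqref{class}. Then
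\[
\eps\cT_1\delta h=L_\mu\delta h+Q(\delta h,h_1)+Q(h_2,\delta h)+\eps\,\delta\cF\cdot\nabla_vF_2 .
\]
By \eqref{smalldata} and continuity, $\sup_x|h_i|_\mu\le\kappa$ and $\|(E_1,B_1)\|_{H^N}\le1$ for a positive time. On that interval we use the energy identity with the weight $1/\mu$, together with \eqref{gap} and \eqref{Q0}. For $y=\|\delta h\|_\mu^2+\|(\delta E,\delta B)\|^2$ it gives
\[
y'\le C_{\kappa,\eps}\Big(1+\sup_x|h_1|_{\mu,+}^2+\sup_x|h_2|_{\mu,+}^2\Big)y .
\]
The coefficient is integrable in time and $y(0)=0$, so $y=0$.
\end{proof}

\end{document}
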